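\documentclass[12pt,twoside]{amsart}

\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Fp}{\mathbb F_p}
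\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}

\title[Obstructions and vertical components]
{Obstructions to lifting Galois representations and
vertical components of the deformation space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be an odd prime and $K$ a number field containing the $p$-th
roots of unity. Let $R$ be the universal lifting ring of an arbitrary
mod $p$ representation of $G_{K,S}$, where the finite set $S$ contains
the places above $p$. We prove that $px\in J^p$ implies $x^p\in J+pR$,
for every element $x$ and every ideal $J$ of $R$. In particular $R$ is
never an $\Fp$-algebra, it is flat over $\mathbb Z_p$ whenever it is
reduced, and $\Spec R$ is non-reduced along any component that has no
point of characteristic zero. Nothing is assumed about the rank or the
image of the representation, and no primes are added to $S$.
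\end{abstract}

\maketitle

\section{Introduction}

Mazur \cite{Mazur} attached a universal deformation ring to an absolutely
irreducible mod $p$ Galois representation, and bounded the dimension of its
special fibre from below. When the bound is attained, the ring is a complete
intersection and is flat over $\mathbb Z_p$. The assertion that it is always
attained is called the dimension conjecture; for characters it is Leopoldt's
conjecture. This paper is about flatness.

Let $p$ be an odd prime, $k$ a finite field of characteristic $p$, and
$W=W(k)$ its ring of Witt vectors. Let $K$ be a number field, $S$ a finite set
of places containing those above $p$ and $\infty$, and $G_{K,S}$ the Galois
group of the maximal extension of $K$ unramified outside $S$. Let
$H\subset\GL_n$ be a smooth closed subgroup scheme over $W$ such that the form
$\tr(XY)$ is perfect on its Lie algebra $\fh$. Examples are $\GL_n$,
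$\mathrm{Sp}_n$, $\mathrm{SO}_n$, and $\SL_n$ for $p\nmid n$. Given a
continuous homomorphism
$$
\bar\rho:G_{K,S}\longrightarrow H(k),
$$
let $R$ be its universal lifting ring (or framed deformation ring), with
maximal ideal $\fm$. An irreducible component of $\Spec R$ is called
{\em vertical} if it has no point of characteristic zero. The most direct ways
in which flatness could fail are these.

\begin{ques}\label{question}
Can $R$ be an $\Fp$-algebra? Can $\Spec R$ have a vertical component along
which it is generically reduced?
\end{ques}

\noindent
The first part asks whether $\bar\rho$ can fail to lift to any ring in which
$p\ne0$. The usual cohomological estimates do not decide this. They present $R$
as a quotient of a power series ring over $W$ by a bounded number of relations,
and do not prevent one of the relations from being $p$. For general profinite
groups both phenomena occur, since every complete noetherian local ring with
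residue field $k$ is a universal deformation ring \cite{Dorobisz}, \cite{EM}.
To our knowledge, neither part of the question has been answered for arbitrary
$\bar\rho$ over any number field.

Let $\fp$ be the generic point of an irreducible component of $\Spec R$. Exactly
one of the following holds.
\begin{enumerate}
\renewcommand{\labelenumi}{{\rm (\Alph{enumi})}}
\item $p$ is a unit in $R_{\fp}$. The component is not vertical.
\item $p$ is a non-zero nilpotent in $R_{\fp}$. The component is vertical
      and generically non-reduced.
\item $p=0$ in $R_{\fp}$.
\end{enumerate}
When $K$ contains the group $\mu_p$ of $p$-th roots of unity, we exclude (C).
This answers both parts of Question \ref{question} in the negative for all such
fields.

\begin{thm}[Main Theorem]\label{thm:main}
Assume that $\mu_p\subset K$, and let $\bar\rho$ be arbitrary. Then for every
ideal $J\subset R$ and every $x\in R$,
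$$
px\in J^p\quad\Longrightarrow\quad x^p\in J+pR .
$$
\end{thm}

\begin{cor}\label{cor:main}
Assume that $\mu_p\subset K$.
\begin{enumerate}
\item If $px=0$ in $R$, then $x^{p+1}=0$. Hence $R$ is flat over $W$ if it is
      reduced.
\item For every prime ideal $\fp\ni p$ we have $p\notin\fp^pR_{\fp}$. Hence
      every vertical component of $\Spec R$ is generically non-reduced.
\item $\bar\rho$ has a lift, unramified outside $S$, to a finite local ring of
      characteristic $p^2$.
\item If $R/pR$ is reduced, then $R/p^2R$ is flat over $W/p^2W$.
\end{enumerate}
\end{cor}

We do not exclude case (B), so we do not prove that $R$ is flat in general.
The hypothesis $\mu_p\subset K$ is essential to the proof, and we claim nothing
without it.

There are two established ways to produce lifts of a global representation. One
deduces a finiteness property of $R$ from automorphy theorems, as in
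\cite{Boeckle01}. It requires $\bar\rho$ to be related to automorphic forms.
The other, due to Ramakrishna \cite{Ramakrishna}, removes obstructions by
allowing ramification at auxiliary primes. It changes $S$, and therefore $R$.

Our proof compares obstructions in equal and in mixed characteristic. By
Poitou--Tate duality, a relation of $R$ is detected by a locally trivial
cocycle $s$ with values in the Tate twist of the adjoint representation. Since
$\mu_p\subset K$, the twist is trivial in characteristic $p$, so $s$ is also a
first order deformation. If the theorem failed, we could choose $s$ to come
from a derivation of $R$ that can be integrated up to order $p-1$. We prove
that a cocycle which extends to order $p-1$ pairs to zero with the obstruction
to lifting to Witt vectors of length two (Proposition \ref{prop:core}). This
gives a contradiction. The vanishing is obtained from a central extension of
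the special linear group, which we build from an explicit Steinberg symbol.

The symbol is modelled on the explicit reciprocity laws of Vostokov
\cite{Vostokov} and Kato \cite{Kato}. Flatness is known for the Galois groups of
$p$-adic fields by B\"ockle, Iyengar and Pa\v sk\=unas \cite{BIP}. Lifting to
characteristic $p^2$ over global fields was studied by B\"ockle
\cite{Boeckle03} and by Khare and Larsen \cite{KL}. Remarks
\ref{rem:conjecture} and \ref{rem:methods} compare these and other results with
ours. Function fields are treated in the Appendix.

\section*{Notation and Conventions}

From now on $\mu_p\subset K$, and we fix an isomorphism $\mu_p\cong\Fp$. Then
$K$ has no real place, so the archimedean places play no role, and $v$ always
denotes a finite place in $S$. We put $G=G_{K,S}$. We write $G_v$ for the
absolute Galois group of $K_v$, mapped to $G$ by a choice of embedding.
Representations and cochains are continuous, and cochains are inhomogeneous.
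The category of complete noetherian local $W$-algebras with residue field $k$
is denoted by $\mathcal C$. The universal lift of $\bar\rho$ is
$\rho^{u}:G\to H(R)$. For an $\Fp$-vector space $P$ we put
$P^\vee=\Hom(P,\Fp)$. The group of $n\times n$ matrices with entries in a
module $M$ is $\Mat_n(M)$, and $E_{ij}$ are the matrix units.

\section{Preliminaries}

\subsection{}
We first fix notation for obstructions (see \cite{Mazur}). Let $T\to T'$ be a
surjection of finite rings in $\mathcal C$ whose kernel $M$ satisfies $M^2=0$.
Since $H$ is smooth, $H(T)\to H(T')$ is surjective with kernel
$1+\fh\otimes_WM$. Given a homomorphism $\rho:G\to H(T')$, choose a continuous
map $\tilde\rho:G\to H(T)$ above it, and write
\begin{equation}\label{eq:obstruction}
\tilde\rho(g)\tilde\rho(g')=\bigl(1+c(g,g')\bigr)\tilde\rho(gg').
\end{equation}
Then $c$ is a $2$-cocycle with values in $\fh\otimes_WM\subset\Mat_n(M)$, on
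which $G$ acts by conjugation through $\rho$. We call $c$ an
{\em obstruction cocycle}. It is a coboundary if and only if $\rho$ lifts to a
homomorphism $G\to H(T)$.

For an $\Fp$-algebra $\Lambda$, the ring $W_2(\Lambda)$ is the set $\Lambda^2$
with the operations
\begin{equation}\label{eq:witt}
\begin{aligned}
(a_0,a_1)+(b_0,b_1)&=\bigl(a_0+b_0,\ a_1+b_1+C(a_0,b_0)\bigr),\\
(a_0,a_1)\cdot(b_0,b_1)&=\bigl(a_0b_0,\ a_0^pb_1+a_1b_0^p\bigr),
\end{aligned}
\end{equation}
where $C(X,Y)=(X^p+Y^p-(X+Y)^p)/p\in\mathbb Z[X,Y]$. Put $V(a)=(0,a)$. The
kernel $V(\Lambda)$ of $W_2(\Lambda)\to\Lambda$ has square zero, so it is a
$\Lambda$-module. We have
\begin{equation}\label{eq:V}
b\cdot V(a)=V(b^pa),\qquad p\,(a_0,a_1)=V(a_0^p).
\end{equation}
If $\Lambda$ is a finite $k$-algebra in $\mathcal C$, then $W_2(\Lambda)$
belongs to $\mathcal C$ through $W\to W_2(k)\to W_2(\Lambda)$.

\subsection{}
Next we put global duality in the form that we need. Let $P$ and $Q$ be finite
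$G$-modules with an equivariant pairing $\langle\ ,\ \rangle:Q\times P\to M$,
where $G$ acts trivially on $M$. For $c\in C^2(G,P)$, $s\in C^1(G,Q)$ and
$a\in Q$, the cup products are
\begin{align*}
(s\cup c)(g_1,g_2,g_3)&=\langle s(g_1),\,g_1c(g_2,g_3)\rangle,\\
(a\cup c)(g_1,g_2)&=\langle a,\,c(g_1,g_2)\rangle .
\end{align*}

\begin{defn}\label{def:orthogonal}
A {\em locally trivialized cocycle} $(s,a_v)$ consists of $s\in Z^1(G,Q)$ and
elements $a_v\in Q$, one for each $v$, with $s(g)=ga_v-a_v$ for $g\in G_v$. It
is {\em orthogonal} to $c\in Z^2(G,P)$ if there is a cochain
$\beta\in C^2(G,M)$ such that $d\beta=s\cup c$ and, for every $v$, the cocycle
$a_v\cup c-\beta$ on $G_v$ is a coboundary.
\end{defn}

\begin{lem}\label{lem:duality}
Let $P$ be a finite $\Fp[G]$-module, and suppose that $c\in Z^2(G,P)$ is not a
coboundary. Then some locally trivialized cocycle with values in $P^\vee$ is
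not orthogonal to $c$, for the evaluation pairing $P^\vee\times P\to\Fp$.
\end{lem}

\begin{proof}
By our conventions $P^\vee=\Hom(P,\mu_p)$.

Suppose first that the class of $c$ in $H^2(G_w,P)$ is non-zero for some finite
$w\in S$. By local Tate duality \cite[I.2.3]{Milne}, there is a $G_w$-invariant
element $a_w\in P^\vee$ such that $a_w\cup c$ is non-zero in $H^2(G_w,\mu_p)$.
Take $s=0$, and $a_v=0$ for $v\ne w$. A cochain $\beta$ as in Definition
\ref{def:orthogonal} would be a cocycle. It would define a Brauer class of $K$
whose local invariant is non-zero at $w$ and nowhere else. This is impossible,
because the local invariants have sum zero.

Suppose now that $c$ is a coboundary on every $G_v$. The Poitou--Tate theorem
\cite[I.4.10]{Milne} gives a perfect pairing between the kernels of
$$
H^1(G,P^\vee)\to\prod_vH^1(G_v,P^\vee)\quad\text{and}\quad
H^2(G,P)\to\prod_vH^2(G_v,P).
$$
Choose a cocycle $s$ representing a class in the first kernel that pairs
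non-trivially with $c$, and choose $a_v$ with $s=da_v$ on $G_v$. By Tate's
description of the pairing \cite[I, \S4]{Milne}, its value is
$$
\pm\sum_v\inv_v(a_v\cup c-\beta)
$$
for any cochain $\beta$ with $d\beta=s\cup c$. Hence $(s,a_v)$ is not orthogonal
to $c$.
\end{proof}

\subsection{}
Finally we list three facts about $K_2$. Let $B$ be a commutative local ring
and $\SL(B)=\bigcup_n\SL_n(B)$. The Steinberg group is a central extension
$$
1\longrightarrow K_2(B)\longrightarrow\St(B)\longrightarrow\SL(B)
\longrightarrow1,
$$
functorial in $B$. Its generators $x_{ij}(b)$ lie above the matrices
$1+bE_{ij}$. Let $D=\diag(u_i)$ and $D'=\diag(u_i')$ belong to $\SL(B)$, and
let $\hat D,\hat D'\in\St(B)$ be any lifts.
\begin{enumerate}
\renewcommand{\labelenumi}{{\rm (K\arabic{enumi})}}
\item $\hat D\,x_{ij}(b)\,\hat D^{-1}=x_{ij}(u_ibu_j^{-1})$.
\item $\hat D\hat D'\hat D^{-1}\hat D'^{-1}=\prod_i\{u_i,u_i'\}$, where
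      $\{\ ,\ \}$ is the Steinberg symbol.
\item If the residue field of $B$ has more than five elements, then $K_2(B)$ is
      the abelian group generated by the symbols $\{u,w\}$, $u,w\in B^\times$,
      subject to bimultiplicativity, $\{u,-u\}=1$, and $\{u,1-u\}=1$ whenever
      $1-u$ is a unit.
\end{enumerate}
For (K1) and (K2) see \cite[\S\S8--9]{Milnor}. Statement (K3) is van der
Kallen's extension \cite{vdK} of Matsumoto's theorem.

\section{Obstructions in equal and mixed characteristic}

This section proves the following proposition. It uses no arithmetic: here $G$
may be any profinite group, equipped with any family of homomorphisms
$G_v\to G$ from profinite groups.

\begin{prop}[Core Proposition]\label{prop:core}
Let $\Lambda$ be a finite $k$-algebra in $\mathcal C$. Put $M=V(\Lambda)$ and
$A=\Lambda[t]/(t^p)$. Let $\rho:G\to\GL_n(\Lambda)$ be a representation, and
let $c\in Z^2(G,\Mat_n(M))$ be an obstruction cocycle for lifting $\rho$ to
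$W_2(\Lambda)$. Suppose that a representation $\rho_t:G\to\GL_n(A)$ and
matrices $h_v\in\GL_n(A)$ satisfy
\begin{enumerate}
\renewcommand{\labelenumi}{{\rm (\roman{enumi})}}
\item $\rho_t\equiv(1+ts)\rho$ and $h_v\equiv1+ta_v$ modulo $t^2$, with
      $s(g),a_v\in\Mat_n(\Lambda)$;
\item $h_v\rho_t(g)h_v^{-1}=\rho(g)$ for all $v$ and all $g\in G_v$.
\end{enumerate}
Then $(s,a_v)$ is orthogonal to $c$ for the pairing
$$
\Mat_n(\Lambda)\times\Mat_n(M)\longrightarrow M,\qquad(Y,X)\longmapsto\tr(YX).
$$
\end{prop}

Reducing (ii) modulo $t^2$ shows that $(s,a_v)$ is a locally trivialized
cocycle. Let $\tilde\rho:G\to\GL_n(W_2(\Lambda))$ be the map that defines $c$
by \eqref{eq:obstruction}.

We make two reductions. First, we may assume that $k$ has more than five
elements. Indeed, let $k'/k$ be a finite extension. A cochain $\beta$ for
$\Lambda\otimes_kk'$ gives one for $\Lambda$ on applying an $\Fp$-linear
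retraction $V(\Lambda\otimes_kk')\to V(\Lambda)$. Secondly, we may assume that
$\rho_t$, $\tilde\rho$ and $h_v$ have determinant one. Indeed, the embedding
$g\mapsto\diag(g,{}^tg^{-1})$ of $\GL_n$ in $\SL_{2n}$ multiplies $s\cup c$ and
$a_v\cup c$ by $2$, which is invertible on $M$.

We shall work over the local ring
$$
B=W_2(\Lambda)[t]/(t^p,\,tM)
 =W_2(\Lambda)\oplus\Lambda t\oplus\dots\oplus\Lambda t^{p-1}.
$$
It is the fibre product $W_2(\Lambda)\times_\Lambda A$. We write $\bar u$ for
the image of $u\in B$ in $A=B/M$.

\subsection{}
We construct a homomorphism $K_2(B)\to M$. Let $\partial=d/dt$, which is a
$\Lambda$-derivation of $A$. Let $\Res:A\to\Lambda$ be the coefficient of
$t^{p-1}$. Note that $\Res\circ\,\partial=0$, and that every $p$-th power in $A$
lies in $\Lambda$. Since $p$ is odd, $\Res(y\,\partial y)=0$ for all $y\in A$.

In $W_2(A)$ we have $(t,0)^p=0$ and $(t,0)V(a)=V(t^pa)=0$. So the inclusion
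$W_2(\Lambda)\subset W_2(A)$ extends to a ring homomorphism $B\to W_2(A)$ with
$t\mapsto(t,0)$. We write it as $u\mapsto(\bar u,\delta u)$. By
\eqref{eq:witt},
\begin{equation}\label{eq:delta}
\delta(u+w)=\delta u+\delta w+C(\bar u,\bar w),\qquad
\delta(uw)=\bar u^p\,\delta w+\bar w^p\,\delta u .
\end{equation}

\begin{claim}\label{claim:derivative}
For every $u\in B$,
$$
\bar u^{p-1}\partial\bar u+\partial(\delta u)=t^{p-1}(\partial\bar u)^p .
$$
\end{claim}

\begin{proof}
Let $\omega(u)$ denote either side. Then
$$
\omega(u+w)=\omega(u)+\omega(w),\qquad
\omega(uw)=\bar u^p\omega(w)+\bar w^p\omega(u).
$$
This is clear for the right side. For the left side it follows from
\eqref{eq:delta} and
$$
\partial\,C(\bar u,\bar w)=\bar u^{p-1}\partial\bar u+\bar w^{p-1}\partial\bar w
-(\bar u+\bar w)^{p-1}\partial(\bar u+\bar w).
$$
Thus the two sides agree on a subring of $B$. Both vanish on $W_2(\Lambda)$,
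and both equal $t^{p-1}$ at $u=t$. So the subring is $B$.
\end{proof}

For a unit $u\in B$ put
$$
\ell(u)=\delta u/\bar u^p\in A,\qquad
\lambda(u)=(\partial\bar u/\bar u)^p\in\Lambda .
$$
Both maps take products to sums. For units $u,w$ we define
\begin{equation}\label{eq:symbol}
\chi(u,w)=\Res\Bigl(t^{p-1}\bigl(\ell(u)\lambda(w)-\ell(w)\lambda(u)\bigr)
-\ell(u)\,\partial\ell(w)\Bigr)\in\Lambda .
\end{equation}

\begin{lem}\label{lem:symbol}
There is a homomorphism $\kappa:K_2(B)\to M$ with
$\kappa\{u,w\}=V(\chi(u,w))$. It has the following properties.
\begin{enumerate}
\item $\kappa$ vanishes on the image of $K_2(W_2(\Lambda))$.
\item If $m\in M$, $b\in\Lambda$ and $w\equiv1+bt$ modulo $t^2$, then
      $\kappa\{1+m,w\}=b\cdot m$.
\end{enumerate}
\end{lem}

\begin{proof}
We check the relations in (K3). Bimultiplicativity is clear. We have
$\chi(u,u)=-\Res(\ell(u)\partial\ell(u))=0$. Also $2\chi(u,-1)=0$, so
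$\chi(u,-1)=0$. Hence $\chi(u,-u)=0$.

Now let $u$ and $w=1-u$ be units. Since $\delta(1)=0$, formula
\eqref{eq:delta} gives
$$
q:=\delta u+\delta w=F(\bar u),\qquad
F(X)=\frac{1-X^p-(1-X)^p}{p}.
$$
As $p$ is odd, $F$ is an integral combination of $X,\dots,X^{p-1}$. We have
$\partial\bar w=-\partial\bar u$, and $(\bar u\bar w)^p$ is a unit of $\Lambda$.
Therefore
\begin{align*}
(\bar u\bar w)^p\chi(u,w)
&=\Res\bigl(-t^{p-1}q\,(\partial\bar u)^p-\delta u\,\partial q
   +\delta u\,\partial(\delta u)\bigr)\\
&=\Res\Bigl(q\bigl(\partial(\delta u)-t^{p-1}(\partial\bar u)^p\bigr)\Bigr)\\
&=-\Res\bigl(F(\bar u)\,\bar u^{p-1}\partial\bar u\bigr).
\end{align*}
The second equality uses $\Res\partial(q\,\delta u)=0$ and
$\Res(\delta u\,\partial(\delta u))=0$. The third is Claim
\ref{claim:derivative}. For $1\le j\le p-1$ we have
$\bar u^{j+p-1}\partial\bar u=\partial(\bar u^{j+p})/j$, which is killed by
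$\Res$. Thus $\chi(u,1-u)=0$, and $\kappa$ exists.

If $u\in W_2(\Lambda)^\times$, then $\lambda(u)=0$ and $\partial\ell(u)=0$. So
$\chi$ vanishes on pairs of such units. This gives (1), because
$K_2(W_2(\Lambda))$ is generated by symbols.

For (2), write $m=V(a)$. Then $\ell(1+m)=a$ and $\lambda(1+m)=0$, while
$\lambda(w)=b^p$. Hence $\chi(1+m,w)=ab^p$, and $V(ab^p)=b\cdot m$ by
\eqref{eq:V}.
\end{proof}

\subsection{}
We now use $\kappa$ to produce the cochain $\beta$. Pushing out $\St(B)$ along
$\kappa$ gives a central extension
$$
0\longrightarrow M\overset{z}{\longrightarrow}\widehat{\SL}
\longrightarrow\SL(B)\longrightarrow1 .
$$
By Lemma \ref{lem:symbol} (1), the map $\St(W_2(\Lambda))\to\widehat{\SL}$
factors through a homomorphism
$$
\iota:\SL(W_2(\Lambda))\longrightarrow\widehat{\SL}
$$
which lifts the inclusion in $\SL(B)$. For $X\in\Mat_n(M)$ of trace zero put
$\nu(X)=\iota(1+X)$. Then $\nu(X+X')=\nu(X)\nu(X')$.

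Let $\Gamma\subset\SL_n(B)$ be the subgroup of matrices congruent to $1$ modulo
$t$. For $\gamma\in\Gamma$ define $Y_\gamma\in\Mat_n(\Lambda)$ by
$\gamma\equiv1+tY_\gamma$ modulo $t^2$.

\begin{lem}\label{lem:commutator}
Let $\hat\gamma\in\widehat{\SL}$ be a lift of $\gamma\in\Gamma$, and let
$X\in\Mat_n(M)$ have trace zero. Then
$$
\hat\gamma\,\nu(X)\,\hat\gamma^{-1}=z\bigl(-\tr(Y_\gamma X)\bigr)\,\nu(X).
$$
\end{lem}

\begin{proof}
The matrices $\gamma$ and $1+X$ commute because $tM=0$. Hence
$$
\nu(X)\,\hat\gamma\,\nu(X)^{-1}\hat\gamma^{-1}=z\bigl(\theta(X,\gamma)\bigr)
$$
for some $\theta(X,\gamma)\in M$. We have to show that
$\theta(X,\gamma)=\tr(Y_\gamma X)$. Both sides are homomorphisms in each
variable. Both are invariant under simultaneous conjugation of $X$ and $\gamma$
by $\SL_n(W_2(\Lambda))$.

For $m\in M$ and $i\ne j$, put $D=\frac12m(E_{jj}-E_{ii})$. Then
$$
mE_{ij}=(1+E_{ij})D(1+E_{ij})^{-1}-D .
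$$
So every $X$ is a sum of conjugates of diagonal matrices of trace zero, and we
may assume that $X=\diag(m_i)$. By Gaussian elimination, $\Gamma$ is generated
by its diagonal elements and the matrices $1+bE_{ij}$ with $i\ne j$ and
$b\in tB$.

If $\gamma=1+bE_{ij}$, then $(1+m_i)\,b\,(1+m_j)^{-1}=b$. By (K1) we get
$\theta(X,\gamma)=0$, and also $\tr(Y_\gamma X)=0$. If $\gamma=\diag(w_i)$ with
$w_i\equiv1+b_it$ modulo $t^2$, then (K2) and Lemma \ref{lem:symbol} (2) give
$$
\theta(X,\gamma)=\sum_i\kappa\{1+m_i,w_i\}=\sum_ib_i\cdot m_i
=\tr(Y_\gamma X).
$$
This proves the lemma.
\end{proof}

Since $B=W_2(\Lambda)\times_\Lambda A$, the pair
$r(g)=(\tilde\rho(g),\rho_t(g))$ is an element of $\SL_n(B)$. We have
$$
r(g)r(g')=\bigl(1+c(g,g')\bigr)r(gg').
$$
Choose a locally constant lift $\hat r:G\to\widehat{\SL}$ of $r$, and define
$\beta\in C^2(G,M)$ by
\begin{equation}\label{eq:beta}
\hat r(g)\hat r(g')=z\bigl(\beta(g,g')\bigr)\,\nu\bigl(c(g,g')\bigr)\,
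\hat r(gg').
\end{equation}

\begin{claim}\label{claim:global}
$d\beta=s\cup c$.
\end{claim}

\begin{proof}
Regard $\tilde\rho(g)$ as a matrix over $B$. By (i), we have
$r(g)=\gamma\,\tilde\rho(g)$ with $\gamma\in\Gamma$ and $Y_\gamma=s(g)$. Thus
$\hat r(g)=\hat\gamma\,\iota(\tilde\rho(g))$ for a lift $\hat\gamma$ of
$\gamma$. Lemma \ref{lem:commutator} gives
$$
\hat r(g)\,\nu(X)\,\hat r(g)^{-1}=z\bigl(-\tr(s(g)\cdot gX)\bigr)\,\nu(gX),
$$
where $gX=\rho(g)X\rho(g)^{-1}$. Now expand $\hat r(g_1)\hat r(g_2)\hat r(g_3)$
by \eqref{eq:beta} in the two possible ways. The factors $\nu(\cdot)$ agree,
since $c$ is a cocycle. Comparing the central factors, we find
\begin{multline*}
\beta(g_1,g_2)+\beta(g_1g_2,g_3)\\
=\beta(g_2,g_3)+\beta(g_1,g_2g_3)-\tr\bigl(s(g_1)\cdot g_1c(g_2,g_3)\bigr).
\end{multline*}
This is the assertion.
\end{proof}

\begin{claim}\label{claim:local}
For every $v$, the cocycle $a_v\cup c-\beta$ on $G_v$ is a coboundary.
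\end{claim}

\begin{proof}
The pair $h=(1,h_v)$ is an element of $\Gamma$ with $Y_h=a_v$. By (ii),
$r(g)=h^{-1}\tilde\rho(g)h$ for $g\in G_v$. Choose a lift $\hat h$ of $h$. Then
$$
\hat r_v(g)=\hat h^{-1}\iota(\tilde\rho(g))\,\hat h
$$
is a second lift of $r(g)$. So $\hat r_v(g)=z(\eta(g))\hat r(g)$ for a cochain
$\eta\in C^1(G_v,M)$. Since $\iota$ is a homomorphism, Lemma
\ref{lem:commutator} applied to $h^{-1}$ gives
\begin{align*}
\hat r_v(g)\hat r_v(g')
&=\hat h^{-1}\nu\bigl(c(g,g')\bigr)\hat h\cdot\hat r_v(gg')\\
&=z\bigl(\tr(a_v\,c(g,g'))\bigr)\,\nu\bigl(c(g,g')\bigr)\,\hat r_v(gg').
\end{align*}
Comparison with \eqref{eq:beta} yields $a_v\cup c-\beta=d\eta$.
\end{proof}

Claims \ref{claim:global} and \ref{claim:local} together prove Proposition
\ref{prop:core}.\qed

\subsection{}
We point out that the proposition is false if $\rho_t$ is given only modulo
$t^2$. Let $p\ge5$, $G=\mathbb Z/p$ and $\Lambda=\Fp$, with an empty family of
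groups $G_v$. Let $\rho$ send a generator to $1+E_{12}\in\GL_2(\Fp)$. Any lift
$1+N$ of this matrix to $\mathbb Z/p^2$ has $N^2\equiv0$ modulo $p$, so
$(1+N)^p=1+pN\ne1$. Thus $c$ is not a coboundary. By duality and periodicity
for the cohomology of cyclic groups, there is a cocycle $s$ such that $s\cup c$
is non-zero in $H^3(G,\Fp)$. What the proposition says in this example is that
the first order deformation $(1+ts)\rho$ does not extend to $\Fp[t]/(t^p)$.

\section{An application to vertical components of the deformation space}

We return to $G=G_{K,S}$ and to the ring $R$. The following lemma supplies the
data required by Proposition \ref{prop:core}. It rests on the classical
truncated exponential of a derivation.

\begin{lem}\label{lem:flow}
Let $J\ne R$ be an open ideal containing $p$. Put
$$
\Lambda=R/J,\qquad\Lambda'=R/(pR+J^{p-1}),
$$
and let $\rho$ and $\rho'$ be the reductions of $\rho^u$ to these rings. Let
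$(s',a_v')$ be a locally trivialized cocycle with values in
$\fh\otimes_W\Lambda'$, and let $(s,a_v)$ be its reduction to $\Lambda$. Then
there are $\rho_t$ and $h_v$ satisfying {\rm (i)} and {\rm (ii)} of Proposition
\ref{prop:core}.
\end{lem}

\begin{proof}
The homomorphism $(1+\varepsilon s')\rho'$ is a lift of $\bar\rho$ to
$H(\Lambda'[\varepsilon]/(\varepsilon^2))$. By the universal property of $R$, it
comes from a $W$-derivation $D:R\to\Lambda'$ such that
$$
D(\rho^u(g))=s'(g)\rho'(g)\qquad(g\in G).
$$
Put $R_j=R/(pR+J^j)$, so that $R_1=\Lambda$ and $R_{p-1}=\Lambda'$. We have
$D(pR)=0$ and $D(J^j)\subset J^{j-1}\Lambda'$. Hence $D$ induces compatible
derivations $R_j\to R_{j-1}$ for $2\le j\le p$. For $y\in R$ and
$0\le j\le p-1$, the iterate $D^jy$ is thus defined in $R_{p-j}$. Let $y_j$ be
its image in $\Lambda$. By the Leibniz rule,
$$
f:R\longrightarrow A=\Lambda[t]/(t^p),\qquad
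f(y)=\sum_{j=0}^{p-1}\frac{y_j}{j!}\,t^j
$$
is a homomorphism of $W$-algebras. It factors through the finite ring $R_p$.
For $j\le p-2$, the element $y_j$ depends only on the image of $y$ in
$\Lambda'$. So $f$ induces a homomorphism $f':\Lambda'\to\Lambda[t]/(t^{p-1})$,
and
\begin{equation}\label{eq:flow}
\partial f(y)\equiv f'(Dy)\pmod{t^{p-1}}.
\end{equation}

Put $\rho_t=f\circ\rho^u$. Then $\rho_t\equiv(1+ts)\rho$ modulo $t^2$. Fix $v$
and put $\alpha=f'(a_v')$. For $g\in G_v$ we have
$s'(g)\rho'(g)=\rho'(g)a_v'-a_v'\rho'(g)$, so \eqref{eq:flow} gives
$$
\partial\rho_t(g)\equiv\rho_t(g)\alpha-\alpha\rho_t(g)\pmod{t^{p-1}}.
$$
Since $1,\dots,p-1$ are invertible in $\Lambda$, the equations
$$
h_v\equiv1\pmod t,\qquad\partial h_v\equiv h_v\alpha\pmod{t^{p-1}}
$$
can be solved for $h_v\in\GL_n(A)$, one coefficient at a time. The solution
satisfies $h_v\equiv1+ta_v$ modulo $t^2$. For $g\in G_v$ we obtain
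$$
\partial\bigl(h_v\rho_t(g)h_v^{-1}\bigr)\equiv
h_v\bigl(\alpha\rho_t(g)+\partial\rho_t(g)-\rho_t(g)\alpha\bigr)h_v^{-1}
\equiv0\pmod{t^{p-1}}.
$$
An element of $A$ whose derivative vanishes modulo $t^{p-1}$ lies in $\Lambda$.
Therefore $h_v\rho_t(g)h_v^{-1}$ equals its constant term $\rho(g)$.
\end{proof}

\noindent
{\bf Proof of Main Theorem.}\quad
Let $px\in J^p$. By Krull's intersection theorem, it is enough to show that
$x^p\in J+pR+\fm^N$ for every $N$. So we may assume that $J$ is open and
contains $p$, and we must show that $x^p\in J$. Suppose that $x^p\notin J$.

Let $\Lambda$, $\Lambda'$, $\rho$ and $\rho'$ be as in Lemma \ref{lem:flow}, and
put $M=V(\Lambda)$. Let $x_0$ be the image of $x$ in $\Lambda$. Then
$V(x_0^p)\ne0$, so there is an additive map $\psi:M\to\Fp$ with
$\psi(V(x_0^p))\ne0$. Consider the $\Lambda'$-module $I=(\Lambda')^\vee$ and the
$\Lambda'$-linear map
$$
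\mu:M\longrightarrow I,\qquad\mu(m)(y)=\psi(y\cdot m).
$$
Choose a continuous map $\tilde\rho:G\to H(W_2(\Lambda))$ above $\rho$, with
obstruction cocycle $c\in Z^2(G,\fh\otimes_WM)$.

\begin{claim}\label{claim:nonzero}
The cocycle $\mu(c)\in Z^2(G,\fh\otimes_WI)$ is not a coboundary.
\end{claim}

\begin{proof}
The ring $T_0=W_2(\Lambda)\times_\Lambda\Lambda'$ is a square-zero extension of
$\Lambda'$ by $M$. The map $(\tilde\rho,\rho')$ shows that $c$ is an obstruction
cocycle for lifting $\rho'$ to $T_0$. Let
$$
T=(T_0\oplus I)\big/\{(m,-\mu(m))\mid m\in M\},\qquad I^2=0,
$$
be the push-out along $\mu$. It is a finite ring in $\mathcal C$ and a
square-zero extension of $\Lambda'$ by $I$. The cocycle $\mu(c)$ is an
obstruction cocycle for lifting $\rho'$ to $T$.

Assume that $\mu(c)$ is a coboundary. Then $\rho'$ lifts to $T$, so the
projection $R\to\Lambda'$ lifts to a ring homomorphism $\varphi:R\to T$. Let
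$J_1\subset T$ be the image of $0\times J\Lambda'\subset T_0$. The kernel of
$T\to\Lambda$ is $J_1+I$, and it contains $\varphi(J)$. A product of $p-1$
elements of $J_1$ is zero, by the definition of $\Lambda'$. A product of two
elements of $I$ is zero as well. Hence $(J_1+I)^p=0$, and so $\varphi(px)=0$.

On the other hand, $\varphi(x)$ is the sum of an element of $I$ and the image of
a pair $(w,x')\in T_0$, where $w\in W_2(\Lambda)$ lies above $x_0$. Now $p$
kills $I$ and $\Lambda'$, and $pw=V(x_0^p)$ by \eqref{eq:V}. Thus
$\varphi(px)=\mu(V(x_0^p))$ in $I$. The value of this functional at $1$ is
$\psi(V(x_0^p))\ne0$, which is a contradiction.
\end{proof}

Since the trace form is perfect on $\fh$, the pairing
$$
(\fh\otimes_W\Lambda')\times(\fh\otimes_WI)\longrightarrow\Fp,\qquad
(Y,X)\longmapsto\tr(YX)(1)
$$
identifies the $G$-module $\fh\otimes_W\Lambda'$ with $(\fh\otimes_WI)^\vee$. By
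Claim \ref{claim:nonzero} and Lemma \ref{lem:duality}, there is a locally
trivialized cocycle $(s',a_v')$ with values in $\fh\otimes_W\Lambda'$ which is
not orthogonal to $\mu(c)$. Let $(s,a_v)$ be its reduction to $\Lambda$. The
definition of $\mu$ gives
\begin{equation}\label{eq:compare}
s'\cup\mu(c)=\psi\circ(s\cup c),\qquad
a_v'\cup\mu(c)=\psi\circ(a_v\cup c).
\end{equation}
By Lemma \ref{lem:flow} and Proposition \ref{prop:core}, $(s,a_v)$ is orthogonal
to $c$. Let $\beta\in C^2(G,M)$ be a cochain as in Definition
\ref{def:orthogonal}. By \eqref{eq:compare}, the cochain $\psi\circ\beta$ shows
that $(s',a_v')$ is orthogonal to $\mu(c)$. This contradiction proves Theorem
\ref{thm:main}.\qed

\vskip 3mm

\noindent
{\bf Proof of Corollary \ref{cor:main}.}\quad
(1) Take $J=0$. If $px=0$, then $x^p=py$ for some $y$, and $x^{p+1}=pxy=0$.

(2) If $p\in\fp^pR_{\fp}$, then $px\in\fp^p$ for some $x\notin\fp$. The theorem
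gives $x^p\in\fp$, which is absurd. If $\fp$ is also a minimal prime, then $p$
is a non-zero nilpotent element of $R_{\fp}$.

(3) By (2) we have $p\notin\fm^p$. Hence $p\notin\fm^p+p\fm$, because the
elements of $1+\fm$ are units. So the finite ring $R/(\fm^p+p\fm)$ has
characteristic $p^2$.

(4) We must show that $px\in p^2R$ implies $x\in pR$. If $px=p^2y$, then the
theorem with $J=0$ gives $(x-py)^p\in pR$. As $R/pR$ is reduced, $x\in pR$.\qed

\vskip 3mm

If $H=\GL_n$ and $\bar\rho$ is absolutely irreducible, then $R$ is a power
series ring over Mazur's universal deformation ring $R^{\mathrm{un}}$. By
faithful flatness, Theorem \ref{thm:main} holds for $R^{\mathrm{un}}$ too.

\begin{exmp}\label{exmp:rings}
Each of the rings
$$
k,\qquad W[[X]]/(pX),\qquad W[[X]]/(pX,X^{p+1}),\qquad W[[X]]/(p-X^e)
$$
with $e\ge p$ violates Theorem \ref{thm:main}. One takes $(x,J)=(1,0)$, $(X,0)$,
$(X,0)$ and $(1,(X))$ respectively. So neither these rings nor power series
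rings over them are deformation rings of $G_{K,S}$. The last one is regular and
flat over $W$, so the theorem is not a formal consequence of flatness.

The inverse problem of Bleher, Chinburg and de Smit \cite{BCdS} asks which rings
are universal deformation rings. All rings in $\mathcal C$ occur for general
profinite groups \cite{Dorobisz}, \cite{EM}. The examples show that this fails
for the groups $G_{K,S}$ with $\mu_p\subset K$, even up to smooth factors. In
other words, their deformation spaces do not satisfy Murphy's law in the sense
of Vakil \cite{Vakil}.
\end{exmp}

The theorem establishes, for fields containing $\mu_p$, some consequences of the
following conjecture.

\begin{conj}[Mazur \cite{Mazur}, Gouv\^ea \cite{Gouvea}]\label{conj:dimension}
If $\bar\rho:G_{K,S}\to\GL_n(k)$ is absolutely irreducible, then
$$
\dim R^{\mathrm{un}}/pR^{\mathrm{un}}
=\dim_kH^1(G_{K,S},\ad\bar\rho)-\dim_kH^2(G_{K,S},\ad\bar\rho).
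$$
\end{conj}

\begin{rem}\label{rem:conjecture}
Mazur proved the inequality $\ge$ and asked about equality, and Gouv\^ea stated
the equality as a conjecture. It would exclude both (B) and (C). B\"ockle
\cite{Boeckle01} proved it for many odd two-dimensional representations over
$\mathbb Q$, using modularity. For $p$-adic fields, the lifting rings of all
residual representations into $\GL_n$ are flat complete intersections
\cite{BIP}. Theorem \ref{thm:main} says nothing about the dimension of $R$ and
excludes only (C). In return, it needs no automorphy, no self-duality, no
irreducibility and no form of Leopoldt's conjecture.
\end{rem}

\begin{rem}\label{rem:methods}
The lifting theorems of \cite{Ramakrishna} and \cite{FKP} reach characteristic
zero, and those of \cite{Boeckle03} and \cite{KL} reach $W/p^2W$. These
conclusions are stronger than that of Corollary \ref{cor:main} (3). But over
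global fields they are obtained under hypotheses on $\bar\rho$, and the lifts
may be ramified at new primes. They therefore do not control the torsion of the
ring $R$ for a given set $S$. Over general fields, Merkurjev and Scavia
\cite{MS} found mod $p$ Galois representations with no lift modulo $p^2$.

Two other connections should be noted. The sum of local invariants in Lemma
\ref{lem:duality} has the form of the arithmetic Chern--Simons invariants of Kim
\cite{Kim}. Also, the case $J=0$ of Theorem \ref{thm:main} is a known property
of $\delta$-rings \cite[\S2]{BS}. We do not assert that $R$ is a $\delta$-ring.
\end{rem}

\section*{Appendix (Vertical components over global function fields)}

Question \ref{question} can also be asked for a global function field of
characteristic different from $p$. If $\bar\rho$ is absolutely irreducible on
the geometric fundamental group, much more is known. In that case de Jong
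\cite{deJong} deduced flatness, under mild hypotheses, from a conjecture that
was later treated by Gaitsgory \cite{Gaitsgory}. Our argument applies without
any condition on $\bar\rho$.

\begin{prop}
Let $K$ be a global function field of characteristic different from $p$ with
$\mu_p\subset K$, and let $S$ be a finite non-empty set of places. Then Theorem
\ref{thm:main} and Corollary \ref{cor:main} hold for every
$\bar\rho:G_{K,S}\to H(k)$.
\end{prop}

\begin{proof}
Arithmetic entered the proof in two places. The first is the existence of $R$
as a noetherian ring. This follows from the finiteness of $\Hom(U,\Fp)$ for the
open subgroups $U\subset G_{K,S}$, which holds here because $p$ is invertible in
$K$. The second is Lemma \ref{lem:duality}. Local duality, the reciprocity law
for the Brauer group and the Poitou--Tate theorem all hold in the present
setting for modules killed by $p$ \cite[I, \S\S2, 4]{Milne}. So the lemma
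remains true with the same proof.
\end{proof}

\end{document}
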